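\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[titletoc,title]{appendix}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pm}{\mathbb P_\mu}
\newcommand{\Em}{\mathbb E_\mu}
\newcommand{\kh}{{\hat k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf On the existence of exact confidence intervals of bounded length
for the mean of the winning population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among $K$ independent Gaussian observations with known variances, the largest
one is selected and its mean is to be estimated. Methods that condition on the
selection have exact coverage, but infinite expected length and infinite mean
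absolute error. The known methods of finite length are conservative or only
approximately exact, except for two populations of equal variance. We show that
this trade-off can be avoided. For every $K$, there is an equal-tailed interval
of bounded length whose unconditional coverage probability equals the nominal
level for all values of the means. There is also an exactly median-unbiased
estimator whose error is uniformly sub-Gaussian. Neither requires randomization
or additional data. If the winner leads by a small margin $\Delta$, these
procedures move away from the winning observation by at most a multiple of
$\sqrt{\log(1/\Delta)}$, compared with $1/\Delta$ for conditional methods, and
this order is optimal for $K\geq3$. We also find that exactness does force
infinite expected length if the winner is reported only when it exceeds a fixed
threshold. The existence proof uses duality and does not give explicit constants.
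\end{abstract}

\section{Introduction}

\cite{andrews2024} studied inference on the mean of the `winner', i.e., of the
population with the largest observation. Using the polyhedral method of
\cite{lee2016}, they obtained a median-unbiased estimator and an interval with
exact coverage. Both are very unstable. The reason was identified by
\cite{kl2021}: confidence bounds for a truncated normal mean grow like the
reciprocal of the distance between the observation and the truncation point,
and this reciprocal is not integrable. \cite{andrews2024} therefore also proposed
hybrid procedures, which are stable but give up exactness. This leaves open whether
exactness and finite risk are compatible. We settle this question for
unconditional inference. The idea is to re-weight the polyhedral pivot so that
the blow-up found by \cite{kl2021} disappears while the quantiles of the pivot
are preserved.

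\subsection{Overview of findings}

Let $Y_k\sim N(\mu_k,\sigma_k^2)$, $k=1,\dots,K$, be independent, let $\kh$ be the
index of the largest observation, and let $\Delta$ be its lead over the
runner-up. For each $K\ge2$ and $\alpha\in(0,1)$, we find statistics
$L\leq\hat\theta\leq U$ so that
\begin{equation}\label{main1}
\Pm(\mu_\kh<L)=\Pm(\mu_\kh>U)=\frac\alpha2
\quad\text{and}\quad
\Pm(\mu_\kh<\hat\theta)=\Pm(\mu_\kh>\hat\theta)=\frac12
\end{equation}
for all $\mu\in\R^K$, and so that
\begin{equation}\label{main2}
U-L\leq C\quad\text{and}\quad
\sup_\mu\Pm\big(|\hat\theta-\mu_\kh|>t\big)\leq Ce^{-ct^2}\qquad(t\ge0)
\end{equation}
for positive constants $c$ and $C$; see Proposition~\ref{prop:main} and
Corollary~\ref{cor:main}. If the winner leads by a wide margin, these statistics
are close to the textbook estimator and interval. The results extend to
comparisons with a common control; see Corollary~\ref{cor:control}.

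Two negative results show how far this can be taken. First, unless $K=2$ and
$\sigma_1=\sigma_2$, no exact procedure stays within a bounded distance of
$Y_\kh$. Our bound $\sqrt{\log(1/\Delta)}$ for that distance has the smallest
possible order; cf. Proposition~\ref{prop:lower}. Second, if the winner is
reported only when it exceeds a fixed threshold, then every exact confidence set
has infinite expected length; cf. Proposition~\ref{prop:threshold}.

Section~\ref{sec:setting} introduces the weighted pivot, Section~\ref{sec:results}
states the results, and Section~\ref{sec:disc} discusses their scope. All proofs
are in the appendix.

\subsection{Context and related results}

For coverage conditional on $\kh$, the answer to our question is negative.
\cite{hoff2025} used completeness to show that exact coverage given $\kh$ implies
exact coverage given the losing observations, and hence infinite expected length.
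\citet[Proposition 1(iii)]{qu2026} extended the conclusion to all sets whose
coverage given $\kh$ is at least nominal. These results do not address exact
unconditional coverage, where errors made for different winners can cancel.

Unconditionally valid intervals of bounded length are given by
\cite{fuentes2018}, \cite{bhs2019}, \cite{andrews2024} and \cite{zrnic2024},
among others. They guarantee that coverage is at least nominal. For the hybrid
procedures of \cite{andrews2024}, over-coverage and median bias are also bounded in
terms of a tuning parameter. The only exact interval of finite expected length
that we know of is that of \citet[Section 3.1]{bhs2019}, whose reflection argument
shows that the textbook interval is exact if $K=2$ and $\sigma_1=\sigma_2$.
In every other case, Proposition~\ref{prop:lower} shows that none of the intervals
in this paragraph is exact. As for point estimation, no mean-unbiased estimator
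exists even for two populations \citep{putter1968}, and we know of no earlier
median-unbiased estimator with finite mean absolute error.

Exactness and stability can be combined if the selection is based on part of the
data or on perturbed data; see \cite{tian2018}, \cite{kl2024} and
\cite{bakshi2026}. The selected population is then no longer the winner. Here, the
selection rule is left as it is.

Some of our tools come from other areas. Dividing $p$-values by weights with mean
one is familiar from multiple testing \citep{genovese2006}. Reducing a solvability
question to a Phragm\'en--Lindel\"of principle for plurisubharmonic functions
follows \cite{hormander1973}. The particular principle needed here,
Lemma~\ref{le:liouville}, appears to be new; its proof uses the standard device of
perturbing analytic discs. The lower bound rests on a one-sided form of the
uncertainty principle of \cite{hardy1933}.

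\section{Assumptions and confidence intervals}\label{sec:setting}

Throughout, $K\geq2$, the variances $\sigma_k^2>0$ are known, and $\mu\in\R^K$ is
unknown. Write $y_{-k}$ for $y$ without its $k$-th component and set
$M_k(y)=\max_{j\neq k}y_j$. Ties have probability zero and are ignored, so that
$\kh=\kh(y)$ and $\Delta(y)=y_\kh-M_\kh(y)>0$ are well-defined. The standard normal
c.d.f. and density are $\Phi$ and $\phi$, and $\phi_s(x)=\phi(x/s)/s$. The letters
$c$ and $C$ denote positive constants that may change from line to line. Unless
stated otherwise, they depend only on $K$, on the variances and on the nominal
levels. A confidence set is a map $y\mapsto\mathcal C(y)\subseteq\R$ so that
$\{(\theta,y):\theta\in\mathcal C(y)\}$ is Borel.

Given $\kh=k$ and $Y_{-k}$, the variable $Y_k$ is normal and truncated to
$(M_k(Y),\infty)$. For $y$ with $\kh(y)=k$, set $x=\theta-M_k(y)$ and
\[
F(\theta,y)=\frac{\Phi((y_k-\theta)/\sigma_k)-\Phi(-x/\sigma_k)}{\Phi(x/\sigma_k)}.
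\]
Then $F(\mu_k,Y)$ is conditionally uniform on $(0,1)$, and the polyhedral method
solves $F(\theta,y)=\beta$ for $\theta$. If $\Delta$ is small and $x$ is large and
negative, then $F\approx1-\exp(-\Delta|x|/\sigma_k^2)$. The solution therefore has
$|x|$ of order $1/\Delta$; cf. \citet[Lemma A.4]{kl2021}. Because $\Delta(Y)$ has
positive density at zero, the solution has no finite mean.

We replace $F$ by
\[
\pi(\theta,y)=F(\theta,y)/\rho_k(\theta,y_{-k}),\qquad k=\kh(y),
\]
where $\rho_1,\dots,\rho_K$ are positive weights. Suppose that
\begin{equation}\label{meanone}
\Em\big[\rho_\kh(\mu_\kh,Y_{-\kh})\big]=1\qquad\text{for all }\mu\in\R^K.
\end{equation}
If $\beta\rho_k\leq1$ everywhere for all $k$, then conditioning on $\kh$ and
$Y_{-\kh}$ gives
\begin{equation}\label{pivot}
\Pm\big(\pi(\mu_\kh,Y)\leq\beta\big)
=\beta\,\Em\big[\rho_\kh(\mu_\kh,Y_{-\kh})\big]=\beta .
\end{equation}
If the weights decay like $e^{-cx^2}$ as $x\to-\infty$, then the solution of
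$\pi=\beta$ has $|x|$ of order $\sqrt{\log(1/\Delta)}$ only. The difficulty is to
reconcile such decay with \eqref{meanone}. For a single selection event,
completeness would force the weight to equal one.

\section{Analytical results}\label{sec:results}

\subsection{Exact inference with bounded length}

\begin{proposition}[The weights]\label{prop:weights}
There are constants $a_0,c,C>0$ so that the following holds for each
$a\in(0,a_0]$. There exist Borel functions $r_k(\theta,y_{-k})$, continuously
differentiable in $\theta$ and invariant under a common shift of all arguments,
that satisfy
\begin{equation}\label{rbound}
|r_k|+|\partial_\theta r_k|\leq C\sqrt a\,e^{-c|x|},\qquad x=\theta-M_k(y),
\end{equation}
and for which \eqref{meanone} holds with
\[
\rho_k(\theta,y_{-k})=
\frac{\Phi\big(x/(\sigma_k\sqrt{1-a})\big)}{\Phi(x/\sigma_k)}
\big(1+r_k(\theta,y_{-k})\big).
\]
\end{proposition}

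The first factor of $\rho_k$ provides the Gaussian decay. It violates
\eqref{meanone} by a small amount, and $r_k$ removes that error for all $\mu$ at
once. By duality, such a correction exists if mixtures of Gaussian densities,
continued to complex arguments, are controlled near ties by their values at points
where one coordinate is complex and has the largest real part. This control is
established in Appendix~\ref{app:psh}.

Our main result follows by solving $\pi(\theta,y)=\beta$ for $\theta$.

\begin{proposition}[Exact quantile estimators]\label{prop:main}
Fix $\beta_0\in(0,1)$. There are statistics $q_\beta$, $0<\beta\leq\beta_0$,
equivariant under a common shift of all observations, with the following
properties.
\begin{enumerate}
\item[(i)] For all $\mu$, we have
$\Pm(q_\beta(Y)\leq\mu_\kh)=\Pm(q_\beta(Y)<\mu_\kh)=\beta$.
\item[(ii)] If $\beta<\beta'\le\beta_0$, then
$0<q_\beta(y)-q_{\beta'}(y)\leq C\log(\beta'/\beta)$ for all $y$.
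\item[(iii)] For all $y$, we have
$|q_\beta(y)-y_\kh|\leq C_\beta\big(1+\sqrt{\log_+(1/\Delta(y))}\big)$.
\item[(iv)] As $\Delta(y)\to\infty$, we have
$q_\beta(y)-y_\kh+\sigma_\kh\Phi^{-1}(\beta)\to0$.
\end{enumerate}
\end{proposition}

\begin{corollary}[The interval and the estimator]\label{cor:main}
Take $\beta_0=1-\alpha/2$. Then $L=q_{1-\alpha/2}$, $\hat\theta=q_{1/2}$ and
$U=q_{\alpha/2}$ satisfy \eqref{main1} and \eqref{main2}. The tail bound in
\eqref{main2} also holds with $L$ or $U$ in place of $\hat\theta$. In particular,
the mean squared error of $\hat\theta$ is bounded in $\mu$.
\end{corollary}

\begin{remark}\normalfont
These results also cover selection of the largest $(Y_k-m_k)/w_k$ for known $m_k$
and $w_k>0$, such as the largest $z$-score. To see this, apply them to the
transformed observations and transform back.
\end{remark}

\subsection{Limits of exact inference}

The interval $[L,U]$ has bounded length, but it can lie far below $Y_\kh$ if
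$\Delta$ is tiny. This cannot be avoided. Label the populations so that $\sigma_1$
is largest, and define $\tau>0$ through $\tau^{-2}=\sum_{j\geq2}\sigma_j^{-2}$.
Then $\tau<\sigma_1$, unless $K=2$ and $\sigma_1=\sigma_2$.

\begin{proposition}[Distance from the winning observation]\label{prop:lower}
Assume that $\tau<\sigma_1$. Let $\mathcal C$ be a confidence set with
$\Pm(\mu_\kh\in\mathcal C(Y))=\gamma\in(0,1)$ for all $\mu$, and let $D$ be a
statistic so that $\mathcal C(y)\subseteq[y_\kh-D(y),\infty)$. If
$\sup_\mu\Pm(D(Y)>t)=O(e^{-\lambda t^2})$ as $t\to\infty$, then
\[
\lambda\leq\frac1{2(\sigma_1-\tau)^2}.
\]
In particular, a bound of the form $D\leq B+b\sqrt{\log_+(1/\Delta)}$ with
constants $B,b\ge0$ is possible only if $b\geq\sqrt2(\sigma_1-\tau)$.
\end{proposition}

Taking $\mathcal C=[\hat\theta,\infty)$ shows that this also applies to
median-unbiased estimators. The order in Proposition~\ref{prop:main}(iii) is
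therefore optimal whenever $\tau<\sigma_1$.

It is also essential that the winner competes only against random quantities.

\begin{proposition}[Selection with a fixed threshold]\label{prop:threshold}
Fix $y_*\in\R$, and let $\mathcal C$ be a confidence set with
$\Pm(\mu_\kh\in\mathcal C(Y)\mid Y_\kh>y_*)=\gamma\in(0,1)$ for all $\mu$. Then, for
every $\mu$, the Lebesgue measure of $\mathcal C(Y)$ has infinite mean given
$Y_\kh>y_*$.
\end{proposition}

No conditioning on $\kh$ is assumed here. The conclusion holds for every finite
$y_*$, while Corollary~\ref{cor:main} shows that it fails for $y_*=-\infty$.

\subsection{The common control case}

In multi-arm trials, all treatments are often compared with the same control group.

\begin{corollary}[Common control]\label{cor:control}
Suppose that $Y_k=\mu_k+\epsilon_k-\epsilon_0$ for $k=1,\dots,K$, where the
$\epsilon_k\sim N(0,\sigma_k^2)$, $k=0,\dots,K$, are independent with known
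variances. Then Proposition~\ref{prop:main} and Corollary~\ref{cor:main} continue
to hold, with $(\sigma_\kh^2+\sigma_0^2)^{1/2}$ replacing $\sigma_\kh$ in part (iv).
\end{corollary}

\section{Discussion}\label{sec:disc}

The infinite risk of polyhedral inference on the winner is caused by the demand
for conditional validity. Exactness alone does not cause it. For $[L,U]$, the
coverage probability given $\kh$ and the losing observations is
$(1-\alpha)\rho_\kh(\mu_\kh,Y_{-\kh})$. This is small if the winner's mean lies far
below the runner-up's observation, and it can slightly exceed $1-\alpha$ otherwise.
These deviations cancel exactly on average. By the result of \cite{qu2026}, some
conditional under-coverage is unavoidable.

Our positive results are existence statements. The corrections $r_k$ come from the
Hahn--Banach theorem, and the constants come from a compactness argument. We
therefore give neither an algorithm nor simulations, and we do not claim that
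$[L,U]$ is shorter than the conservative intervals now in use. The dependence of
the smallest attainable length on $K$ remains open, as does the case of a general
covariance matrix.

\begin{appendices}

\section{Auxiliary results}

We abbreviate `plurisubharmonic' to `psh' and use the following standard facts;
see \cite{ransford1995} and \cite{klimek1991}.
\begin{enumerate}
\item[(F1)] Let $v$ be subharmonic on a domain and upper semicontinuous on its
closure. On a Jordan domain, $v$ is at most the integral of its boundary values
with respect to harmonic measure. On a strip, or on a sector of opening less than
$\pi/2$, $v$ is at most its supremum over the boundary if $v\le A(1+|z|^2)$ for some
$A$. The same holds on a half-plane if $v$ is bounded above.
\item[(F2)] If psh functions $v_i\geq0$ are locally uniformly bounded, then the upper
semicontinuous regularization of $\limsup_iv_i$ is psh. If that function is zero,
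then $v_i\to0$ uniformly on compact sets (Hartogs' lemma).
\item[(F3)] If $w\not\equiv0$ is entire on $\C^n$ and $Q\subset\R^n$ is a cube, then
$y\mapsto\log\int_Q|w(y+x)|\,dx$ is psh.
\end{enumerate}

\begin{lemma}\label{le:pl}
Let $V$ be entire on $\C$ with $|V(z)|\leq Ae^{A(\Re z)^2}$ for $\Re z\geq0$. If $V$
is bounded on $[0,\infty)$, then it is bounded on $\{\Re z\geq0\}$. If
$V(u)=O(e^{-\delta u^2})$ as $u\to\infty$ for some $\delta>0$, then $V\equiv0$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $V(z)e^{i\varepsilon z^2}$ is bounded by $A$ on the
part of the first quadrant where $A\Re z\leq2\varepsilon\Im z$. The rest of the
quadrant is a sector of opening less than $\pi/2$. By (F1), the function is bounded
on the whole quadrant by $\max\{A,\sup_{u\ge0}|V(u)|\}$. Let $\varepsilon\to0$, and
treat the fourth quadrant in the same way. For the second statement, the first one
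shows that $V(z)e^{Nz}$ is bounded on the half-plane for each $N>0$. By (F1), it is
then bounded by $A$. Now let $N\to\infty$.
\end{proof}

\begin{lemma}\label{le:complete}
Let $f$ be bounded and measurable with
$|\int f(y)\phi_\sigma(y-m)\,dy|\leq A\,\Phi(m/\sigma)$ for all $m\in\R$. Then $f=0$
almost everywhere on $(-\infty,0)$.
\end{lemma}

\begin{proof}
The assumed bound also holds, with a larger $A$, for the integral over
$(-\infty,0)$. Set
$V(z)=\int_{-\infty}^0f(y)e^{-(y^2+2zy)/(2\sigma^2)}dy$. For $u\geq0$, we get
$\phi_\sigma(u)|V(u)|\leq A\Phi(-u/\sigma)$, so that $V$ is bounded on $[0,\infty)$.
By Lemma~\ref{le:pl}, $V$ is bounded for $\Re z\geq0$, and it is clearly bounded for
$\Re z\leq0$. So $V$ is constant. As $V(u)\to0$ for $u\to-\infty$, we have
$V\equiv0$, and the claim follows from uniqueness of Laplace transforms.
\end{proof}

\section{A Phragm\'en--Lindel\"of principle}\label{app:psh}

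For $n\geq2$, let $H_k$ be the set of $y\in\C^n$ for which $y_{-k}$ is real. On $H_k$,
set $\zeta_k(y)=y_k-M_k(y)\in\C$. For $\eta\geq0$, define
\[
\Omega_\eta=\{z\in\C:\Re z\geq\eta(1+|\Im z|)\},\qquad
Z^\eta=\bigcup_{k}\{y\in H_k:\zeta_k(y)\in\Omega_\eta\}.
\]
Note that $\R^n\subseteq Z^0$ and that $RZ^\eta\subseteq Z^\eta$ for $R\geq1$. Let
$\mathcal P_n$ be the class of psh functions $v$ on $\C^n$ that satisfy
$0\leq v\leq A(1+|y|^2)$ for some $A$, which may depend on $v$.

\begin{lemma}\label{le:liouville}
If $v\in\mathcal P_n$ vanishes on $Z^0$, then $v\equiv0$.
\end{lemma}

\begin{proof}
For $z\in\C$, set $\psi(z)=(-\Re z)_+|\Im z|$. On $H=\bigcup_kH_k$, define
$\Psi(y)=\psi(\zeta_k(y))$ for $y\in H_k$. This is consistent, because different
$H_k$ meet only in $\R^n$, where $\Psi=0$. If $\Psi(y)=0$, then $y\in Z^0$. We show that
$v\leq c^*\Psi$ on $H$ for a finite $c^*$, and then that $c^*$ can be reduced by a
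fixed factor.

\emph{Step 1: Harmonic measure.} Let $Q=\{|z|<1,\Re z<0,\Im z>0\}$ and let $\Gamma$
be the circular arc of its boundary. The function $t(z)=-z^2/(1+z^4)$ maps $Q$
conformally onto the upper half-plane. It maps the real side of $Q$ onto $[-1/2,0]$,
the imaginary side onto $[0,1/2]$, and $\Gamma$ onto $\{|t|\geq1/2\}\cup\{\infty\}$.
We identify boundary points through this map. Fix $z_0$ with $\Re z_0<0<\Im z_0$, and
let $\omega_R$ be the harmonic measure of $Q$ at $z_0/R$ for large $R$. The point
$t_0=t(z_0/R)$ tends to zero as $R\to\infty$, and $R^2\Im t_0\to2\psi(z_0)$. By the
formula for the Poisson kernel,
\begin{equation}\label{hm}
R^2\omega_R/\psi(z_0)\ \to\ \omega^*,\qquad \omega^*(dt)=2\,dt/(\pi t^2),
\end{equation}
in total variation on $\{|t|\geq\delta\}$ for each $\delta>0$. Because $\psi$ is
harmonic on $Q$ and vanishes on its straight sides, we have
$\int_\Gamma\psi\,d\omega_R=\psi(z_0)/R^2$, and hence $\int_\Gamma\psi\,d\omega^*=1$.

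\emph{Step 2: A first bound.} Fix $k$ and real numbers $p_j$, $j\neq k$, with maximum
$M$. Let $y^0\in H_k$ have components $p_j$ and $y^0_k=M+z_0$. Apply (F1) on $Q$ to
$v$, evaluated at the point with components $p_j$ and $M+Rz$. This function vanishes
on the straight sides and is at most $2AR^2+O(1)$ on $\Gamma$. With \eqref{hm}, we
get $v(y^0)\leq2A\omega^*(\Gamma)\Psi(y^0)$. The case $\Im z_0<0$ follows upon
considering $v(\bar y)$. So there is a smallest $c^*\in[0,\infty)$ with
$v\leq c^*\Psi$ on $H$.

\emph{Step 3: Lowering the competitors.} Choose disjoint intervals
$I_j=[m_j-d_j,m_j+d_j]\subset(-1/2,0)$ with $d_j>0$ for $j\neq k$. Set
\[
J_j(t)=t-m_j-\sqrt{(t-m_j)^2-d_j^2},\qquad
h_j(t)=-(t-t_0)(t-\bar t_0)J_j(t)^2,
\]
using the branch with $J_j(t)\sim d_j^2/(2t)$ at infinity. Then $h_j$ is holomorphic
on the upper half-plane, continuous on its closure including infinity, and zero at
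$t_0$. On $\R\setminus I_j$, $J_j$ is real and non-zero, so that $h_j\leq0$ there.
Moreover, there are constants $B,\kappa>0$ so that $|h_j|\leq B$ everywhere and
$h_j\leq-\kappa$ on $\Gamma$, for all $j$ and all $|t_0|\leq1/4$. For
$\varepsilon>0$, consider the holomorphic map $y(z)$ on $Q$ given by
\[
y_k(z)=M+Rz,\qquad y_j(z)=p_j+\varepsilon Rh_j(t(z))\quad(j\neq k).
\]
It satisfies $y(z_0/R)=y^0$, and it maps the boundary of $Q$ into $H$, as follows.
\begin{itemize}
\item On the real side, outside of the $I_j$, $y(z)$ is real and $\Psi=0$.
\item On the imaginary side, the $y_j(z)$, $j\ne k$, are real and at most
$M=\Re y_k(z)$, so that $\Psi=0$.
\item On $\Gamma$, the $y_j(z)$, $j\ne k$, are real and at most
$M-\varepsilon R\kappa$, so that $\Psi\leq R^2(-\Re z-\varepsilon\kappa)_+\Im z$.
\item On $I_j$, all components other than $y_j(z)$ are real and at most $M$, so that
$\Psi\leq(M-p_j+\varepsilon RB)\,\varepsilon RB$.
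\end{itemize}
By (F1), $v(y^0)\leq c^*\int\Psi(y(z))\,d\omega_R$. Letting $R\to\infty$ and using
\eqref{hm}, we obtain $v(y^0)\leq\Theta c^*\Psi(y^0)$, where
\[
\Theta=\int_\Gamma(-\Re z-\varepsilon\kappa)_+\Im z\,d\omega^*
+\varepsilon^2B^2\,\omega^*\Big(\bigcup_jI_j\Big).
\]
If $\varepsilon\kappa\le1/2$, the first term is at most
$1-\varepsilon\kappa\int_{\Gamma\cap\{\Re z\leq-1/2\}}\Im z\,d\omega^*$, and the last
integral is positive. The gain is thus linear in $\varepsilon$ and the loss is
quadratic. Hence $\Theta<1$ for a small $\varepsilon$ that does not depend on $y^0$.
The same bound holds for $\Im z_0<0$. So $c^*\leq\Theta c^*$, and $v=0$ on $H$.

\emph{Step 4: From $H$ to $\C^n$.} We use induction on the number of non-real
components of $y$. If $\Im y_j\ne0$ and $\Im y_l\ne0$ for some $j\neq l$, consider
$v(y+z(e_j\Im y_j-e_l\Im y_l))$ on the strip $|\Im z|\leq1$, where the $e_j$ are the
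unit vectors. On the boundary of the strip, the argument has fewer non-real
components, so that $v$ vanishes there. By (F1), $v(y)=0$.
\end{proof}

\begin{lemma}\label{le:quant}
For each $n\geq2$, there are $\eta\in(0,1]$ and $C$ with the following property. If
$v\in\mathcal P_n$, $B\geq1$ and $v\leq B^2+|y|^2$ on $Z^\eta$, then
$v\leq C(B^2+|y|^2)$ on $\C^n$.
\end{lemma}

\begin{proof}
Passing to $v(By)/B^2$, we may take $B=1$. If the claim fails, there are
$v_i\in\mathcal P_n$ with $v_i\leq1+|y|^2$ on $Z^{1/i}$ and with
$i\le A_i<\infty$, where $A_i=\sup_y v_i(y)/(1+|y|^2)$. Choose $y^i$ so that
$v_i(y^i)\geq A_iR_i^2/2$ for $R_i^2=1+|y^i|^2$, and set
$\tilde v_i(y)=v_i(R_iy)/(A_iR_i^2)$. Then $\tilde v_i\leq1+|y|^2$ everywhere,
$\tilde v_i\leq(1+|y|^2)/i$ on $Z^{1/i}$, and $\sup_{|y|\leq1}\tilde v_i\geq1/2$. Let
$v\in\mathcal P_n$ be the regularization of $\limsup_i\tilde v_i$. By (F2) and
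Lemma~\ref{le:liouville}, we get a contradiction if $v$ vanishes on $Z^0$.

Let $y\in H_k$ with $\Re\zeta_k(y)>0$. For a small $r>0$, the real cube $y+[-r,r]^n$
lies in $Z^{1/i}$ for large $i$, so that $\tilde v_i\to0$ uniformly on it. Let
$\varpi(z)$ be the harmonic measure of the circle $|z|=r$ in the two half-discs
$\{|z|<r\}\setminus\R$, and set $\varpi=0$ on $(-r,r)$. Applying (F1) to one variable
at a time gives $\tilde v_i(y+z)\leq o(1)+C_y\sum_j\varpi(z_j)$ if all $|z_j|<r$.
Because $\varpi(z)\to0$ as $z\to0$, it follows that $v(y)=0$. Now let
$\Re\zeta_k(y)=0$. Then $v$ vanishes on one half of each circle around $y$ in the
$k$-th variable. The sub-mean inequality and upper semicontinuity give
$v(y)\leq v(y)/2$, and hence $v(y)=0$.
\end{proof}

Let $\eta_0$ be the smallest of the constants $\eta$ in Lemma~\ref{le:quant} for
$n=2,\dots,K$. The next result is uniform over all points at which the lead is tied.

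\begin{lemma}\label{le:local}
There is a constant $C$, depending only on $K$, with the following property. If
$p\in\R^K$ satisfies $p_k=M_k(p)$, and if $v\in\mathcal P_K$ satisfies
$v\leq1+|y-p|^2$ on $Z^{\eta_0}$, then $v(p+ze_k)\leq C(1+|z|^2)$ for all $z\in\C$.
\end{lemma}

\begin{proof}
After a common real shift and relabeling, we have $0=p_1=p_2\geq\dots\geq p_K$ and
$k=1$. For $y\in\C^n$, set $v_n(y)=v(y,p_{n+1},\dots,p_K)$. We show for $n=K,\dots,2$
that
\begin{equation}\label{ind}
v_n(y)\leq C(1+p_n^2+|y|^2)\qquad(y\in\C^n);
\end{equation}
the case $n=2$ gives the lemma. By Lemma~\ref{le:quant}, it suffices to verify
\eqref{ind} for $y\in Z^{\eta_0}\subseteq\C^n$, say with
$\zeta_j(y)\in\Omega_{\eta_0}$. If $n=K$, or if $y_j-p_{n+1}\in\Omega_{\eta_0}$, then
$(y,p_{n+1},\dots,p_K)$ lies in $Z^{\eta_0}\subseteq\C^K$. The assumption on $v$ then
gives $v_n(y)\leq1+2|y|^2+2np_n^2$. Otherwise, we have
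$0\geq p_{n+1}>\Re y_j-\eta_0(1+|\Im y_j|)\geq-1-2|y|$. In that case, \eqref{ind} for
$n+1$, applied at $(y,p_{n+1})$, gives $v_n(y)\leq C(1+|y|^2)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:weights}}

Let $\mathcal W$ be the complex linear span of the entire functions
$w_\mu(y)=\prod_j\phi_{\sigma_j}(y_j-\mu_j)$, $\mu\in\R^K$. For $u\in\R^{K-1}$ and
$z\in\C$, let $[u,z]_k$ be the point $y\in H_k$ with $y_{-k}=u$ and $\zeta_k(y)=z$.
Set $\eta=\eta_0/2$ and $\ell=4/\min_j\sigma_j^2$, and write $dz$ for planar Lebesgue
measure. For $w\in\mathcal W$, define
\[
N_k(z)=\int_{\R^{K-1}}|w([u,z]_k)|\,du,\qquad
\|w\|=\sum_k\int_{\Omega_\eta}N_k(z)e^{-\ell|z|^2}dz .
\]
Because $N_k(z)\leq C_w\exp((\Im z)^2/(2\sigma_k^2))$, we have $\|w\|<\infty$.

\begin{lemma}\label{le:L1}
For all $w\in\mathcal W$, all $k$ and all $z\in\C$, we have
$N_k(z)\leq Ce^{C|z|^2}\|w\|$.
\end{lemma}

\begin{proof}
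Assume that $w\not\equiv0$. Set $r=\eta_0/12$ and
$I(y)=\int_{[-r,r]^K}|w(y+x)|\,dx$. For $p=[u,0]_k$, the number
\[
S(p)=\sup_{y\in Z^{\eta_0}}I(y)e^{-8\ell|y-p|^2}
\]
is positive and finite. By (F3), Lemma~\ref{le:local} applies to
$v=(8\ell)^{-1}\log_+(I/S(p))$. This gives
\begin{equation}\label{IS}
I([u,z]_k)\leq Ce^{C|z|^2}S([u,0]_k).
\end{equation}
We integrate both sides over $u$.

For the right-hand side, let $y\in H_j$ with $\zeta_j(y)\in\Omega_{\eta_0}$. By the
sub-mean inequality in the $j$-th variable, $I(y)$ is at most a constant times the
integral of $|w(y')|$ over those $y'\in H_j$ with $\max_l|y'_l-y_l|\leq2r$. These
points satisfy $\zeta_j(y')\in\Omega_\eta$ by the choice of $r$, and
$2|y-p|^2\geq|y'-p|^2-C$. Because the maximum of $p$ is attained twice, there is an
$l\neq j$ with $p_l\geq p_j$. Hence
$0\leq\Re\zeta_j(y')\leq(\Re y_j'-p_j)+(p_l-y_l')$, and so
$|\zeta_j(y')|^2\leq2|y'-p|^2$. It follows that
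\[
S(p)\leq C\sum_j\int_{\{y'\in H_j:\,\zeta_j(y')\in\Omega_\eta\}}
|w(y')|\,e^{-\ell|\zeta_j(y')|^2}e^{-2\ell|y'-p|^2}dy' .
\]
The integral of the last factor over $u=p_{-k}$ is bounded. Therefore
$\int S([u,0]_k)\,du\leq C\|w\|$.

For the left-hand side, restrict the integral defining $I$ to
$x_{-k}\in[-r/2,r/2]^{K-1}$. Such a shift changes $M_k$ by at most $r/2$, so that
\[
\int I([u,z]_k)\,du\geq r^{K-1}\int_{-r/2}^{r/2}N_k(z+\xi)\,d\xi .
\]
By \eqref{IS}, the last integral is at most $Ce^{C|z|^2}\|w\|$. The claim follows,
because $N_k$ satisfies the sub-mean inequality on discs of radius $r/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Let $a\leq1/2$ be small; no constant below depends on $a$. Set $b_k=\sigma_k\sqrt a$
and $s_k=\sigma_k\sqrt{1-a}$. For $w\in\mathcal W$ and $X\sim N(0,1)$, define
$w^{(k)}(y)=\mathbb E\,w(y+ib_kXe_k)$. For $w=w_\mu$, this replaces $\sigma_k$ by
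$s_k$. Hence $w(y)=\mathbb E\,w^{(k)}(y+b_kXe_k)$ for all $w\in\mathcal W$. Define
$N_k^a$ like $N_k$, with $w^{(k)}$ replacing $w$. For small $a$, Lemma~\ref{le:L1}
gives
\begin{equation}\label{Na}
N_k^a(z)\leq\mathbb E\,N_k(z+ib_kX)\leq Ce^{C|z|^2}\|w\|.
\end{equation}

\emph{Step 1: Changing the norm.} Set
\[
\|w\|_a=\sum_k\int_{\Re z\geq\eta/2}N_k^a(z)e^{-\ell|z|^2/2}dz .
\]
We show that $\|w\|\leq2\|w\|_a$ for small $a$. Because
$N_k(z)\leq\mathbb E\,N_k^a(z+b_kX)$, we have
\[
\|w\|\leq\sum_k\int_\C N_k^a(z)W_k(z)\,dz,\qquad
W_k(z)=\mathbb E\big[1\{z-b_kX\in\Omega_\eta\}e^{-\ell|z-b_kX|^2}\big].
\]
If $2\ell b_k^2\leq1$, a Gaussian integral gives $W_k(z)\leq e^{-\ell|z|^2/2}$. If
$\Re z<\eta/2$, then $z-b_kX\in\Omega_\eta$ requires that
$-b_kX\geq\eta(1+|\Im z|)-\Re z\geq\eta(1+|z|)/4$. In that case,
$W_k(z)\leq\exp(-c(1+|z|^2)/a)$. By \eqref{Na}, the region $\Re z<\eta/2$ thus
contributes at most $\|w\|/2$ for small $a$. Since $\|w\|<\infty$, the claim follows.

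\emph{Step 2: The error to be removed.} Consider the linear functional
\[
\Lambda(w)=\int_{\R^K}w\,dy-\sum_k\int_{\{\kh(y)=k\}}w^{(k)}\,dy .
\]
Splitting the first integral according to $\kh$, and expressing $w$ through
$w^{(k)}$, we get
\[
\Lambda(w)=\sum_k\int_{\R^{K-1}}\int_\R w^{(k)}([u,\xi]_k)
\big(\Phi(\xi/b_k)-1\{\xi>0\}\big)\,d\xi\,du .
\]
By \eqref{Na} and Step 1,
\[
|\Lambda(w)|\leq\sum_k\int_\R N_k^a(\xi)\Phi(-|\xi|/b_k)\,d\xi
\leq C\sqrt a\,\|w\|\le 2C\sqrt a\,\|w\|_a .
\]

\emph{Step 3: Duality.} The quantity $\|w\|_a$ is the $L^1$-norm of a linear image of
$w$. By the Hahn--Banach theorem, there are Borel functions $g_k(u,z)$ with
$|g_k|\leq C\sqrt a$ so that
\begin{equation}\label{HB}
\Lambda(w_\mu)=\sum_k\int_{\R^{K-1}}\int_{\Re z\geq\eta/2}
g_k(u,z)\,w_\mu^{(k)}([u,z]_k)\,e^{-\ell|z|^2/2}\,dz\,du
\end{equation}
for all $\mu$. The left-hand side does not change under a common shift of $\mu$.
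Hence \eqref{HB} also holds for the functions $g_k(u+h\mathbf 1,z)$, where
$h\in\R$ and $\mathbf 1=(1,\dots,1)'$. It then holds for their averages over
$h\in[-T,T]$, and for weak-$*$ limits of these averages as $T\to\infty$. We may
therefore assume that each $g_k$ is invariant under common shifts of $u$.

For $x=\theta-\max_ju_j$, set
\[
R_k(\theta,u)=\Re\int_{\Re z\geq\eta/2}g_k(u,z)\,\phi_{s_k}(z-x)\,e^{-\ell|z|^2/2}dz,
\qquad G_k=\Phi(x/s_k)+R_k .
\]
The real part of \eqref{HB} states that
\begin{equation}\label{Gsum}
\sum_k\Em\,G_k(\mu_k,Y_{-k})=1\qquad\text{for all }\mu .
\end{equation}
Set $r_k=R_k/\Phi(x/s_k)$, so that $G_k=\Phi(x/\sigma_k)\rho_k$. At $\theta=\mu_k$,
the factor $\Phi(x/\sigma_k)$ is the probability of $\kh=k$ given $Y_{-k}$. So
\eqref{Gsum} is \eqref{meanone}.

\emph{Step 4: Size of the correction.} We have
$|\phi_{s_k}(z-x)|=\phi_{s_k}(\Re z-x)\exp((\Im z)^2/(2s_k^2))$ and
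$1/(2s_k^2)\leq\ell/4$. Hence $R_k$ is continuously differentiable in $\theta$, and
\[
|R_k|+|\partial_\theta R_k|\leq C\sqrt a\int_{\eta/2}^\infty
(1+|\xi-x|)\,\phi_{s_k}(\xi-x)\,e^{-\ell\xi^2/2}d\xi .
\]
For $x\geq0$, this is at most $C\sqrt a\,e^{-cx^2}$. For $x\leq0$, we have
$(\xi-x)^2\geq x^2+\eta|x|$, and the bound is at most
$C\sqrt a\,e^{-c|x|}\phi_{s_k}(x)$. Because $\phi_{s_k}(x)\leq C(1+|x|)\Phi(x/s_k)$ for
all $x$, we obtain \eqref{rbound}.
\end{proof}

\section{Proof of Proposition~\ref{prop:main} and its corollaries}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $y$ with $\kh(y)=k$, and rescale so that $\sigma_k=1$. Write
$\rho_k=\rho^0(x)(1+r_k)$, where $\rho^0(x)=\Phi(\nu x)/\Phi(x)$ and
$\nu=(1-a)^{-1/2}\in[1+a/2,1+a]$. The function $m=\phi/\Phi$ is decreasing,
$m(x)\geq c(1+|x|)$ for $x\leq0$, and $(\log\rho^0)'(x)=\nu m(\nu x)-m(x)$. It follows
that
\begin{equation}\label{rho0}
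\begin{aligned}
(\log\rho^0)'&\geq ca(1+|x|), & \rho^0&\leq e^{-cax^2} &&(x\leq0),\\
|(\log\rho^0)'|&\leq Ca, & 1\leq\rho^0&\leq1+Ca &&(x\geq0).
\end{aligned}
\end{equation}
Set $\beta_1=(1+\beta_0)/2$, and take $a$ so small that $|r_k|\leq1/2$ and
$\beta_0\rho_k\leq\beta_1$ everywhere. Then \eqref{pivot} holds for
$\beta\leq\beta_0$. Also, $\pi\leq\beta_0$ implies that $F\leq\beta_1$.

Let $T$ be $N(\theta,1)$ truncated to $(M_k(y),\infty)$. Its density is at most
$\bar f=C(1+(-x)_+)$. The conditional means of $T$ above and below $y_k$ therefore
differ from $y_k$ by at least $(1-F)/(2\bar f)$ and $F/(2\bar f)$, respectively. Hence
\[
-\partial_\theta\log F=\mathbb E\,T-\mathbb E[T\mid T\leq y_k]
=(1-F)\big(\mathbb E[T\mid T>y_k]-\mathbb E[T\mid T\leq y_k]\big)
\geq\frac{1-F}{2\bar f}.
\]
Together with \eqref{rbound} and \eqref{rho0}, this gives, whenever
$\pi\leq\beta_0$,
\[
-\partial_\theta\log\pi\geq
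\begin{cases}
c/(1+|x|)+ca(1+|x|)-C\sqrt a\,e^{-c|x|}& (x\leq0),\\
c-C\sqrt a& (x\geq0).
\end{cases}
\]
For small $a$, both expressions are at least $c\sqrt a$ for some $c>0$. We now fix
such an $a$.

As $\theta\to-\infty$, we have $F\to1$ and $\rho_k\to0$, so that $\pi\to\infty$. As
$\theta\to\infty$, we have $\pi\to0$. In view of the derivative bound, the equation
$\pi(\theta,y)=\beta$ has a unique solution $q_\beta(y)$ for each $\beta\leq\beta_0$,
and $\theta\geq q_\beta(y)$ if and only if $\pi(\theta,y)\leq\beta$. So $q_\beta$ is
measurable and equivariant. Part (i) follows from \eqref{pivot}, because
$\pi(\mu_\kh,Y)$ has no atoms. Part (ii) follows from the derivative bound.

For (iii), let $\theta=q_\beta(y)$ and distinguish three cases. If $\theta\geq y_k$,
then $\beta=\pi\leq4\Phi(y_k-\theta)$, so that $\theta-y_k\le C_\beta$. If
$M_k(y)\leq\theta<y_k$, then $1-\beta_1\leq1-F\leq2\Phi(\theta-y_k)$, so that
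$y_k-\theta\leq C$. If $\theta<M_k(y)$, then log-concavity of $\Phi$ gives
\[
1-\beta_1\leq1-F=\Phi(x-\Delta)/\Phi(x)\leq2\Phi(-\Delta).
\]
Hence $\Delta\leq C$ and $c\Delta\leq F=\beta\rho_k\leq2e^{-cax^2}$. This gives the
required bound for $y_k-\theta=\Delta+|x|$.

For (iv), fix $h\in\R$ and set $\theta=y_k+h$. Then $x=\Delta+h$, and
$\pi(\theta,y)\to\Phi(-h)$ as $\Delta\to\infty$ by \eqref{rbound}. Apply this with $h$
slightly above and slightly below $-\Phi^{-1}(\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (i) and (ii) give \eqref{main1} and the bound on $U-L$. Each difference
$Y_j-Y_l$, $j\neq l$, has a bounded density, so that
\begin{equation}\label{gap}
\sup_\mu\Pm(\Delta(Y)<\varepsilon)\leq C\varepsilon\qquad(\varepsilon>0).
\end{equation}
With part (iii), we get $\Pm(|q_\beta(Y)-Y_\kh|>t)\leq Ce^{-ct^2}$. It remains to note
that $|Y_\kh-\mu_\kh|\leq\max_j|Y_j-\mu_j|$.
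\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:control}]
Set $\kappa_k=\sigma_k^2/(\sigma_k^2+\sigma_0^2)$ and
$\varsigma_k^2=\kappa_k\sigma_k^2$. Let $q_\beta^\circ$, $\pi^\circ$ and $G_k$ be the
objects constructed above for independent observations with variances
$\varsigma_k^2$. Define $q_\beta(y)=y_\kh-(y_\kh-q_\beta^\circ(y))/\kappa_\kh$. Parts
(ii)--(iv), equivariance and \eqref{gap} carry over directly, so only (i) needs proof.

Fix $k$, and set $\tilde Y=Y-(Y_k-\kappa_k(Y_k-\mu_k))\mathbf 1$. By equivariance,
the event $\{\kh(Y)=k,\ q_\beta(Y)\leq\mu_k\}$ equals
$\{\kh(\tilde Y)=k,\ \pi^\circ(0,\tilde Y)\leq\beta\}$. We have
\[
\tilde Y_k=\kappa_k(\epsilon_k-\epsilon_0)\sim N(0,\varsigma_k^2),\qquad
\tilde Y_j=\mu_j+\epsilon_j-(\mu_k+\epsilon_k')\quad(j\ne k),
\]
where $\epsilon_k'=(1-\kappa_k)\epsilon_k+\kappa_k\epsilon_0$ has variance
$\sigma_k^2-\varsigma_k^2$ and is independent of $\tilde Y_k$. Conditioning on
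$\tilde Y_{-k}$ and using the shift invariance of $G_k$, we see that this event has
probability $\beta\,\mathbb E\,G_k(\mu_k+\epsilon_k',\mu_{-k}+\epsilon_{-k})$. This
equals $\beta\,\mathbb E\,G_k(\mu^*_k,Y^*_{-k})$, where the
$\mu_j^*\sim N(\mu_j,\sigma_j^2-\varsigma_j^2)$ are independent and where, given
$\mu^*$, the $Y_j^*\sim N(\mu_j^*,\varsigma_j^2)$ are independent. The law of
$(\mu^*,Y^*)$ does not depend on $k$. Summing over $k$ and using \eqref{Gsum} given
$\mu^*$, we obtain $\beta$. The same computation applies with strict inequalities.
\end{proof}

\section{Proof of Propositions~\ref{prop:lower} and~\ref{prop:threshold}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $\mu=(\theta,0,\dots,0)'$, set $T(\theta)=\Pm(\kh=1,\ \theta\in\mathcal C(Y))$.
Exactness gives
\[
T(\theta)=\gamma-\Pm(\kh\neq1,\ 0\in\mathcal C(Y))
=\gamma-\int f(y_1)\phi_{\sigma_1}(y_1-\theta)\,dy_1,
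\]
where $f$ takes values in $[0,1]$ and does not depend on $\theta$. So $T$ extends to
an entire function with $|T(z)|\leq2\exp((\Im z)^2/(2\sigma_1^2))$, and
$T(\theta)\to\gamma>0$ as $\theta\to\infty$.

Let $\theta=-u<0$ and $\varepsilon\in(0,1)$. If $\kh=1$ and
$\theta\in\mathcal C(Y)$, then either $D(Y)>\varepsilon u$, or
$Y_j\leq Y_1\leq-(1-\varepsilon)u$ for all $j\geq2$. Hence
\[
T(-u)\leq O\big(e^{-\lambda\varepsilon^2u^2}\big)+e^{-(1-\varepsilon)^2u^2/(2\tau^2)}.
\]
Suppose that $\lambda>1/(2(\sigma_1-\tau)^2)$. For $\varepsilon$ slightly below
$1-\tau/\sigma_1$, both $\lambda\varepsilon^2$ and $(1-\varepsilon)^2/(2\tau^2)$ then
exceed $1/(2\sigma_1^2)$. Lemma~\ref{le:pl}, applied to
$V(z)=T(-z)\exp(z^2/(2\sigma_1^2))$, shows that $T\equiv0$, a contradiction. For the
last statement, \eqref{gap} shows that the given bound on $D$ implies the tail
condition for every $\lambda<1/b^2$.
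\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
We may take $y_*=0$. Set
$f_k(y,\theta)=(1\{\theta\in\mathcal C(y)\}-\gamma)\,1\{\kh(y)=k,\ y_k>0\}$, and let
$\chi$ be the indicator of $[-2,-1]$. We claim for $n=K,\dots,1$ that
\begin{equation}\label{peel}
\sum_{k\leq n}\int f_k(y,\mu_k)\prod_{j\leq n}\phi_{\sigma_j}(y_j-\mu_j)
\prod_{j>n}\chi(y_j)\,dy=0\qquad\text{for all }\mu_1,\dots,\mu_n .
\end{equation}
For $n=K$, this is the assumption. Suppose that \eqref{peel} holds for some $n\geq2$,
and fix $\mu_1,\dots,\mu_{n-1}$. The terms with $k<n$ add up to
$\int f(y_n)\phi_{\sigma_n}(y_n-\mu_n)\,dy_n$ for a bounded $f$ that does not depend on
$\mu_n$. The term with $k=n$ is at most $\Phi(\mu_n/\sigma_n)$ in absolute value.
Lemma~\ref{le:complete} gives $\int f\chi=0$, which is \eqref{peel} for $n-1$.

For $n=1$, \eqref{peel} states that $\mathcal C$ covers $\theta$ with probability
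$\gamma$ if $y_1$ is $N(\theta,\sigma_1^2)$ truncated to $(0,\infty)$ and $y_{-1}$ is
independently uniform on $[-2,-1]^{K-1}$. We conclude with the boundary argument of
\cite{kl2021}, in the form used by \cite{hoff2025}. For $\theta=-d$ with $d$ large,
this truncated law has density at most $Cd$ and gives mass at most $\gamma/2$ to
$(1,\infty)$. The set of $y\in(0,1)\times[-2,-1]^{K-1}$ with $-d\in\mathcal C(y)$
therefore has Lebesgue measure at least $c/d$. For fixed $\mu$, the density of $Y$ is
bounded away from zero on this box, so that
$\Pm(-d\in\mathcal C(Y),\ Y_\kh>0)\geq c_\mu/d$. This is not integrable in $d$, and the
claim follows from Fubini's theorem, as in \cite{pratt1961}.
\end{proof}

\end{appendices}

\end{document}
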